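\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Bounded Gaussian curvature and degenerate lightlike points]{Surfaces with bounded Gaussian curvature and degenerate lightlike points in three-dimensional Lorentzian manifolds}
\author{Claude}
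\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Honda, Saji and Teramoto studied mixed type surfaces with bounded Gaussian curvature whose lightlike points are non-degenerate. We allow degenerate lightlike points of any order. If the ambient Lorentzian $3$-manifold has constant curvature, we show that every lightlike point lies on a geodesic along which the tangent plane is parallel. We also prove a Gauss--Bonnet type formula in which closed lightlike geodesics contribute explicit terms. In particular, the classical formula holds, with no assumption on the lightlike points, if the ambient space has constant curvature and no closed lightlike geodesics. It can fail if either of these two conditions is dropped.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{surface} in a Lorentzian $3$-manifold $(M^3,\bar g)$ is a $C^\infty$ immersion $f:\Sigma\to M^3$ of a connected $2$-manifold. We write $\Sigma_+$, $\Sigma_-$ and $LD$ for the sets where the induced metric $ds^2=E\,du^2+2F\,du\,dv+G\,dv^2$ is definite, indefinite and degenerate, respectively. The surface is of \emph{mixed type} if neither $\Sigma_+$ nor $\Sigma_-$ is empty. Points of $LD$ are \emph{lightlike}, and such a point is \emph{degenerate} if it is a critical point of $EG-F^2$. The Gaussian curvature $K$ of $ds^2$ is defined on $\Sigma\setminus LD$. We ask what the boundedness of $K$ implies when degenerate lightlike points are present.

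\subsection{Motivation}

Honda, Saji and Teramoto \cite[Theorem B]{HST} proved that, if $K$ is bounded near a non-degenerate lightlike point, then $f(LD)$ is a spacelike curve near that point whose lightlike singular curvature $\kappa_L$ vanishes. Combining this with results of Pelletier \cite{Pelletier} and Steller \cite{Steller}, they obtained
\begin{equation}\label{eq:GB}
 \int_\Sigma K\,dA=2\pi\chi(\Sigma)
\end{equation}
for closed oriented mixed type surfaces with bounded $K$ and no degenerate lightlike points \cite[Corollary D]{HST}. Steller also admits certain crossings of the singular curves. Later, Bernig, Faifman and Solanes \cite{BFS} proved a Gauss--Bonnet theorem for \emph{LC-regular} metrics, with the curvature understood as a distribution. They need no curvature bound, but for a surface in $M^3$, LC-regularity again means that no lightlike point is degenerate.

Degenerate points already occur on the flat cylinders $(x,y,h(y))$ in the Lorentz--Minkowski space $\R^3_1$. There $LD$ can be the product of a line with any closed subset of $\R$. For the mean curvature, degenerate points are governed by the line theorems of Klyachin \cite{Klyachin} and Umehara--Yamada \cite{UY}: on a zero mean curvature surface, for instance, each of them lies on a lightlike geodesic contained in the surface. We prove a counterpart for bounded Gaussian curvature, and we examine to what extent \eqref{eq:GB} survives.

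\subsection{Statement of results}

We call a regular curve $\gamma$ in $\Sigma$ a \emph{generator} if $f\circ\gamma$ is a geodesic of $M^3$ along which the tangent planes of $f$ are lightlike and parallel. A generator is thus contained in $LD$. Geodesics are considered up to reparametrization throughout.

\begin{introtheorem}\label{thm:A}
Suppose that $M^3$ has constant curvature, and let $f:\Sigma\to M^3$ be a surface whose Gaussian curvature is bounded near each lightlike point. Then a generator passes through every lightlike point $p$. Unless $f$ is totally geodesic near $p$, the maximal generator through $p$ is unique and has no end point in $\Sigma$.
\end{introtheorem}

In particular, no lightlike point is isolated. If $K$ is identically equal to the ambient curvature, the existence of such segments is the classical theorem of Hartman and Nirenberg \cite{HN}. Theorem \ref{thm:A} fails for general $M^3$ (Example \ref{ex:noline}).

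Now let $M^3$ be arbitrary, with Levi-Civita connection $\nabla$. Let $c_{\bar g}$ be the sectional curvature of $M^3$ on the tangent planes of $f$; it is a function on $\Sigma\setminus LD$. A lightlike point is \emph{planar} if the second fundamental form vanishes there, that is, if $\nabla_XY$ is tangent at that point for all tangent vector fields $X,Y$. Planar points are degenerate.

Let $\partial LD$ be the frontier of $LD$ in $\Sigma$. A \emph{null loop} is an embedded circle $\gamma\subset\partial LD$ whose tangent vectors are lightlike. Near $\gamma$, take an orthogonal tangent frame $(e_1,e_2)$ with $\inner{e_1}{e_1}=1$, parametrize $\gamma$ as an integral curve of $e_2$, and set
\[
 a:=\inner{\nabla_{e_1}e_1}{e_2},\qquad q:=\tfrac12\,e_1e_1\inner{e_2}{e_2}.
\]
Suppose that $K$ is bounded. Then $f\circ\gamma$ is a closed lightlike geodesic, and if $\gamma$ has no planar point, $\kappa_\gamma:=q/a^2$ is a non-zero constant along $\gamma$ (Lemma \ref{lem:loop}). In this case we define
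\[
 \Theta(\gamma):=\sgn(\kappa_\gamma)\,\frac{1+\kappa_\gamma}{\sqrt{|\kappa_\gamma|}}\int_\gamma|a|\,dt .
\]

\begin{introtheorem}\label{thm:B}
Let $f:\Sigma\to M^3$ be a closed oriented surface with bounded Gaussian curvature in a Lorentzian $3$-manifold. Assume that
\begin{itemize}
\item[(a)] $c_{\bar g}$ is bounded near each planar lightlike point, and
\item[(b)] no null loop passes through a planar point.
\end{itemize}
Then there are only finitely many null loops, and
\[
 \int_{\Sigma_+}K\,dA=2\pi\chi(\Sigma)+2\sum_{\kappa_\gamma>0}\Theta(\gamma),\qquad
 \int_{\Sigma_-}K\,dA=2\sum_{\kappa_\gamma<0}\Theta(\gamma).
\]
\end{introtheorem}

If every lightlike point is non-degenerate, there are neither planar points nor null loops. So Theorem \ref{thm:B} contains \cite[Corollary D]{HST}. It also has the following consequence, in which nothing is assumed about $LD$.

\begin{introcorollary}\label{cor:C}
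Suppose that $M^3$ has constant curvature and contains no closed lightlike geodesic. Then every closed oriented surface in $M^3$ with bounded Gaussian curvature satisfies
\[
 \int_{\Sigma_+}K\,dA=2\pi\chi(\Sigma),\qquad \int_{\Sigma_-}K\,dA=0 .
\]
\end{introcorollary}

Non-degeneracy cannot simply be deleted from \cite[Corollary D]{HST}. Example \ref{ex:static} is a mixed type torus without null loops for which (a) and \eqref{eq:GB} fail. Example \ref{ex:misner} is a torus in a flat $M^3$ with $\Theta(\gamma)\neq0$. Two questions are left open here: the contribution of null loops through planar points, and whether Theorem \ref{thm:A} holds in general $M^3$ when $c_{\bar g}$ is bounded.

\subsection{Organization of this paper}

Section \ref{sec:frame} introduces a $1$-form which is smooth across $LD$ and encodes the connection of $ds^2$. Section \ref{sec:gen}, which is independent of the other sections, proves Theorem \ref{thm:A} by a maximum principle. In Section \ref{sec:conn}, we describe the null loops and show that the connection form is integrable away from them. Section \ref{sec:GB} contains the proofs of Theorem \ref{thm:B} and Corollary \ref{cor:C}, and the examples above.

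\section{Frames near lightlike points}\label{sec:frame}

In Sections \ref{sec:frame}, \ref{sec:conn} and \ref{sec:GB}, $\Sigma$ is closed and oriented, and $K$ is bounded. We identify $X\in T\Sigma$ with $df(X)$.

\subsection{The connection form}

Fix a Riemannian metric $g_0$ on $\Sigma$. Every tangent plane contains a spacelike vector, so the larger eigenvalue of $ds^2$ with respect to $g_0$ is positive. Let $\lambda$ be the smaller one. It is continuous, and $\Sigma_\pm=\{\pm\lambda>0\}$.

Let $U\supset\Sigma\setminus\Sigma_+$ be the open set on which the two eigenvalues differ. On $U$, the function $\lambda$ is smooth and is locally a positive multiple of $EG-F^2$. There is locally a positively oriented frame $(e_1,e_2)$ of eigenvectors with $g_0(e_2,e_2)=1$ and
\[
 \inner{e_1}{e_1}=1,\qquad \inner{e_1}{e_2}=0,\qquad \inner{e_2}{e_2}=\lambda .
\]
It is unique up to a common sign. Let $(\vartheta^1,\vartheta^2)$ be the dual frame. The forms
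\[
 \vartheta:=\vartheta^1\wedge\vartheta^2,\qquad \beta:=\inner{\nabla e_1}{e_2}
\]
are well defined and smooth on $U$. Writing $[e_1,e_2]=-a\,e_1-b\,e_2$, we have
\begin{equation}\label{eq:beta}
 \beta(e_1)=a,\qquad \beta(e_2)=\tfrac12e_1\lambda+b\lambda .
\end{equation}
On $U\setminus LD$, the connection form of $ds^2$ is $\omega:=|\lambda|^{-1/2}\beta$, and $dA=|\lambda|^{1/2}\vartheta$. The structure equation reads
\begin{equation}\label{eq:domega}
 d\omega=\mp K\,dA\qquad\text{on }U\cap\Sigma_\pm ,
\end{equation}
or equivalently
\begin{equation}\label{eq:structure}
 \tfrac12\,d\lambda\wedge\beta=\lambda\,d\beta+K\lambda^2\vartheta\qquad\text{on }U\setminus LD .
\end{equation}

\subsection{Planar points}

At a lightlike point, $e_2$ spans the normal line. Hence the point is planar if and only if $\beta$ and $d\lambda=2\inner{\nabla e_2}{e_2}$ both vanish there. Assumption (a) is used only in the next lemma.

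\begin{lemma}\label{lem:split}
Assume {\rm(a)}. Then there are smooth $1$-forms $\alpha,\delta$ on a neighborhood of $LD$ such that, off $LD$,
\begin{equation}\label{eq:split}
 d\beta=\alpha\wedge\beta+\tfrac12\,d\lambda\wedge\delta+O(|\lambda|).
\end{equation}
\end{lemma}

\begin{proof}
The condition is affine in $(\alpha,\delta)$. By a partition of unity, it suffices to work near one point $p\in LD$. If $p$ is not planar, one of $\beta$, $d\lambda$ is non-zero at $p$, and \eqref{eq:split} can be solved with no error term.

Let $p$ be planar. The plane $e_1^\perp\subset TM^3$ is Lorentzian, so near $p$ it contains a lightlike field $N$ with $\inner{N}{e_2}=1$. For $V\perp e_1$ and any $V'$,
\[
 \inner{V}{V'}=\inner{V}{e_2}\inner{V'}{N}+\inner{V}{N}\inner{V'}{e_2}-\lambda\inner{V}{N}\inner{V'}{N}.
\]
Set $\alpha:=\inner{\nabla e_2}{N}$ and $\delta:=\inner{\nabla e_1}{N}$. With $\bar R$ the curvature tensor of $M^3$, we have
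\[
 d\beta(X,Y)=\inner{\bar R(X,Y)e_1}{e_2}+\inner{\nabla_Ye_1}{\nabla_Xe_2}-\inner{\nabla_Xe_1}{\nabla_Ye_2}.
\]
Since $\nabla e_1\perp e_1$, these two identities give
\[
 d\beta=\alpha\wedge\beta+\tfrac12\,d\lambda\wedge\delta-\lambda\,(\alpha\wedge\delta+c_{\bar g}\vartheta).\qedhere
\]
\end{proof}

\section{Generators of surfaces with bounded Gaussian curvature}\label{sec:gen}

We shall reduce Theorem \ref{thm:A} to the inequality $|\det D^2w|\le\Lambda^2(|w|+|Dw|)^2$ for a function $w$ of two variables. Here $Dw$ and $D^2w$ are the Euclidean gradient and Hessian.

\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
Given $\Lambda,R_0\ge1$, there are $d_0,C_0>0$ with the following property. Let $\Delta$ be a closed disc with center $c$ and radius $R\le R_0$. Let $0<d\le d_0$, and let $\Omega$ be an open subset of $\{|z-c|\le R+d\}$. Suppose that $v$ is smooth near $\overline\Omega$ and that, for some constants $\eta,m\ge0$,
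\[
 \det D^2v\ge-\Lambda^2(|v|+|Dv|+m)^2\ \text{ on }\Omega,\qquad
 |v|+|Dv|\le\eta\ \text{ on }\partial\Omega\setminus\Delta .
\]
Then, at each $z_0\in\Omega$ with $|z_0-c|\ge R+d/2$,
\[
 |v(z_0)|+|Dv(z_0)|\le C_0\bigl(\eta/\sqrt d+m\sqrt d\,\bigr).
\]
\end{lemma}

\begin{proof}
Take $c=0$ and set $t:=\sqrt{(R+d)^2-R^2}\ge d$. Choose $d_0\le1$ so small that $6\Lambda t\le1$. For a unit vector $n$, let $n^\perp$ be its rotation by $\pi/2$. Let $\Phi^*$ be the maximum of
\[
 \Phi(z,n):=(z\cdot n-R)\,|Dv(z)\cdot n^\perp|\qquad(z\in\overline\Omega,\ |n|=1).
\]
Suppose $z\in\Omega$ and $\ell:=z\cdot n-R>0$. The line through $z$ with direction $n^\perp$ misses $\Delta$, and it meets $\partial\Omega$ within distance $t$ of $z$. Integrating along this line gives
\begin{equation}\label{eq:value}
 |v(z)|\le\eta+t\,\Phi^*/\ell .
\end{equation}

We claim that
\begin{equation}\label{eq:Phi}
 \Phi^*\le d\eta+2\Lambda d^2m .
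\end{equation}
We may assume $\Phi^*>d\eta$. Then a maximum point $(z,n)$ has $z\in\Omega$ and $0<\ell\le d$. Rotate so that $n=(1,0)$ and $z=(x,y)$. Then $|y|\le t$. Put $s:=|v_y|/\ell=\Phi^*/\ell^2$. The derivatives of $\Phi$ with respect to $y$, $x$ and $n$ vanish, that is,
\[
 v_{yy}=0,\qquad \ell\,v_{xy}=-v_y,\qquad \ell\,v_x=y\,v_y .
\]
Hence $\det D^2v=-s^2$ and $|Dv|\le2ts$. By \eqref{eq:value}, $|v|\le\eta+ts$. The hypothesis gives $s\le\Lambda(3ts+\eta+m)$, so $s\le2\Lambda(\eta+m)$. Since $\Phi^*\le d^2s$ and $2\Lambda d\le1$, we obtain \eqref{eq:Phi}.

Finally, let $n_\pm$ be the two unit vectors with $z_0\cdot n_\pm=R+d/4$. Their angle $\phi$ with $z_0$ satisfies $\cos\phi\ge1/4$ and $\sin^2\phi\ge d/(4R_0+4)$. Therefore
\[
 \Phi^*\ge\frac d4\max_\pm|Dv(z_0)\cdot n_\pm^\perp|\ge c_0\,d^{3/2}|Dv(z_0)|,
\]
where $c_0>0$ depends only on $R_0$. Together with \eqref{eq:Phi}, and \eqref{eq:value} for $n=z_0/|z_0|$, this proves the lemma.
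\end{proof}

\subsection{The contact set}

We use two standard results of plane topology, the cross-cut theorem and Janiszewski's theorem.

\begin{fact}[{\cite[Chapter V]{Newman}}]\label{fact:plane}
Let $A,A'\subset\R^2$ be compact.
\begin{itemize}
\item[(1)] Suppose that $A$ is connected, and that $I$ is an open segment disjoint from $A$ with end points in $A$. Then $I$ lies in the boundary of a bounded component of $\R^2\setminus(A\cup I)$.
\item[(2)] Suppose that $A\cap A'$ is connected. If neither $A$ nor $A'$ separates a given point of $\R^2\setminus(A\cup A')$ from $\infty$, then neither does $A\cup A'$.
\end{itemize}
\end{fact}

The conclusion of the next proposition resembles Caffarelli's localization theorem \cite{Caffarelli}, but $w$ need not be convex here. The idea of exploiting the small area of the Gauss image goes back to \cite{HN}.

\begin{proposition}\label{prop:contact}
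Let $B,B'$ be open discs with $\overline B\subset B'$. Let $w$ be smooth near $\overline{B'}$ and satisfy
\begin{equation}\label{eq:MA}
 |\det D^2w|\le\Lambda^2(|w|+|Dw|)^2\qquad\text{on }B'
\end{equation}
for some $\Lambda\ge1$. Then each component $Z_0$ of $Z:=\{z\in\overline B\,;\,w=0,\ Dw=0\}$ is the convex hull of $Z_0\cap\partial B$.
\end{proposition}

\begin{proof}
\emph{Step 1: $Z_0$ is convex.}
Otherwise there is an open segment $I$ disjoint from $Z_0$ with end points in $Z_0$. Let $\Omega_0\subset B$ be the component given by Fact \ref{fact:plane} (1), and put $\Omega:=\Omega_0\setminus Z$. Then $\partial\Omega\subset Z\cup I$.

Suppose that $\Omega\neq\emptyset$. Since $\Omega$ is open, some closed disc $\Delta$ contains $I$ but not $\Omega$. Enlarge $\Delta$ concentrically until $\max_{\overline\Omega}|z-c|=R+d$ with $d>0$ small. Lemma \ref{lem:max}, with $v=w$ and $\eta=m=0$, then yields points of $Z$ in $\Omega$, which is absurd. Hence $\Omega_0\subset Z$. This gives $I\subset Z$, and so $I\subset Z_0$, a contradiction.

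\emph{Step 2: curves along which the tangent plane is almost constant.}
Let $T(z)$ be the affine function tangent to $w$ at $z$. Identify it with $(w-z\cdot Dw,\,Dw)\in\R^3$, and put $r:=|T|$. For affine functions $L$, the norms $|L|$ and $|L(z)|+|DL|$ are comparable, uniformly in $z\in B'$. Thus \eqref{eq:MA} gives
\[
 |T_x\wedge T_y|=\sqrt{1+|z|^2}\,|\det D^2w|\le Cr^2 .
\]
For a regular value $\rho>0$ of $r$, let $l(\rho)$ be the length of the restriction of $T$ to $\{r=\rho\}\subset B'$. If $\tau$ is a unit tangent vector of this level set, then $\partial_\tau T\perp T$, so $|Dr|\,|\partial_\tau T|\le|T_x\wedge T_y|$. By Sard's theorem and the coarea formula,
\[
 \int_0^\infty\frac{l(\rho)}{\rho^2}\,d\rho\le\int_{\{r>0\}}\frac{|T_x\wedge T_y|}{r^2}\,dx\,dy<\infty .
\]
Hence there is a sequence of regular values $\rho\to0$ along which $l(\rho)=o(\rho)$.

\emph{Step 3: conclusion.}
Suppose that $Z_0$ is larger than the convex hull of $Z_0\cap\partial B$. Then some closed disc, with center $c$, contains $Z_0\cap\partial B$ in its interior but does not contain $Z_0$. Let $z_0\in Z_0$ be farthest from $c$. For small $d>0$, let $\Delta$ be the closed disc with center $c$ and radius $R:=|z_0-c|-d/2$. It still contains $Z_0\cap\partial B$ in its interior.

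Let $Z_\rho$ be the component of $\{z\in\overline B\,;\,r\le\rho\}$ containing $Z_0$. These compact connected sets decrease to $Z_0$ as $\rho\downarrow0$. So, for small $\rho$ in the sequence of Step 2,
\[
 Z_\rho\subset\{|z-c|<R+d\},\qquad Z_\rho\cap\partial B\subset\Delta .
\]
It follows that $\partial Z_\rho\setminus\Delta\subset\{r=\rho\}$, and that $\Delta\cup\partial Z_\rho$ separates $z_0$ from $\infty$.

Let $\Gamma_1,\dots,\Gamma_k$ be the components of $\{r=\rho\}$ which meet $\overline B$. Any two of the compact sets $A_j:=\Delta\cup(\Gamma_j\cap\partial Z_\rho)$ intersect exactly in $\Delta$. By Fact \ref{fact:plane} (2) and induction, one of them, say $A_1$, separates $z_0$ from $\infty$. Let $\Omega$ be the component of $\R^2\setminus A_1$ containing $z_0$. Then $\Omega\subset\{|z-c|\le R+d\}$. Also $\Omega\subset B$, because the complement of $\Delta\cup\overline B$ is connected and unbounded.

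Take $L\in T(\Gamma_1)$ and put $v:=w-L$. We have $|L|=\rho$, and $|T-L|\le l(\rho)$ on $\Gamma_1\supset\partial\Omega\setminus\Delta$. Thus Lemma \ref{lem:max} applies with $\eta=C\,l(\rho)$ and $m=C\rho$. Since $w$ and $Dw$ vanish at $z_0$, it gives
\[
 \rho\le C\bigl(|v(z_0)|+|Dv(z_0)|\bigr)\le C'\bigl(l(\rho)/\sqrt d+\rho\sqrt d\,\bigr),
\]
where $C'$ is independent of $d$ and $\rho$. Fixing $d$ with $C'\sqrt d<1$ and letting $\rho\to0$, we reach a contradiction.
\end{proof}

\subsection{Existence of generators}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $c_M$ be the curvature of $M^3$. By the projective model, $f(p)$ has a chart with convex image in which geodesics are straight lines. In this chart, $\nabla$ differs from the flat connection by a term $\pi(X)Y+\pi(Y)X$, where $\pi$ is a $1$-form. After an affine change of the coordinates $(z,t)\in\R^2\times\R$, the surface is a graph $t=w(z)$, with $p=0$, $w(0)=0$ and $Dw(0)=0$.

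The plane $P=\{t=0\}$ is totally geodesic, so its tangent planes are parallel along it. They are all lightlike, since the one at $f(p)$ is. Now $\lambda_0:=EG-F^2$ is a smooth function of $(z,w,Dw)$ which vanishes when $w=0$ and $Dw=0$. Hence $|\lambda_0|\le C(|w|+|Dw|)$ near $0$.

Let $\nu$ be the normal field dual to $dt-dw$. The second fundamental form with respect to $\nu$ is $D^2w$, and $\inner{\nu}{\nu}=\lambda_0/\det\bar g$. The Gauss equation gives
\[
 \det D^2w=(K-c_M)\,\lambda_0^2/\det\bar g\qquad\text{off }LD .
\]
In the interior of $LD$, the field $\nu$ is tangent and $\inner{\nabla_X\nu}{\nu}=0$ for all $X$, so $\det D^2w=0$ there. By continuity, \eqref{eq:MA} holds near $0$.

Apply Proposition \ref{prop:contact} to a small disc $B$ centered at $0$, and let $Z_0$ be the component containing $0$. The generators through $p$ in $B$ are exactly the segments through $0$ in $Z_0$. Since $0\notin\partial B$, it is not an extreme point of the convex set $Z_0$. So it is an inner point of such a segment.

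Call a lightlike point \emph{flat} if $f$ is totally geodesic near it. In the chart at that point, this means that $0$ is interior to $Z_0$. Suppose that $p$ is not flat. By convexity, two distinct generators cannot pass through $p$. The flat points on an open generator form an open subset of it. They also form a closed subset, because a point lying strictly between an interior point of a convex set and another of its points is interior. So the maximal generator $\gamma$ through $p$ has no flat points.

Suppose that $\gamma$ ends at $p'\in\Sigma$. In the chart at $p'$, its last piece is a segment in $Z_0$ ending at $0$, and $0$ is an inner point of a second segment in $Z_0$. If the two segments are collinear, then $\gamma$ can be prolonged. If not, they span a triangle in $Z_0$, and $\gamma$ has flat points. Both cases are impossible.
\end{proof}

\begin{example}
Put $\varrho(s):=1+s^3$. The cone $f(r,s)=r(\varrho\cos s,\varrho\sin s,1)$, $r>0$, is a flat surface in $\R^3_1$ with $EG-F^2=r^2(2s^3+O(s^4))$. It changes type across the generator $s=0$, which is lightlike. By \cite[Theorem B]{HST}, this cannot happen at non-degenerate points.
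\end{example}

\begin{example}\label{ex:noline}
Let $g$ be a symmetric $2$-tensor and $\tau$ a function near $0\in\R^2$ such that $g+d\tau^2$ is Riemannian. Then $g$ is the induced metric of the graph $t=\tau$ for the Lorentzian metric $\bar g=g+d\tau^2-dt^2$. We give two examples with $K=0$.
\begin{itemize}
\item[(1)] If $g=du^2+\bigl(d(v^3+u^2v)\bigr)^2$ and $\tau=v$, then the origin is an isolated lightlike point.
\item[(2)] If $g=du^2+v\,dv^2$ and $\tau=v+u^2/2$, then $LD=\{v=0\}$ is non-degenerate. Its image is not a geodesic, since $t=u^2/2$ is not an affine function of the arclength $u$.
\end{itemize}
\end{example}

\begin{remark}
In the notation of \cite{HST}, example (2) has $\kappa_L=\kappa_B=0$ and $\kappa_N\ne0$. So the criterion in \cite[Theorem B]{HST}, that $K$ is bounded if and only if $\kappa_L=0$ and $\kappa_N=\kappa_B$, does not hold in every $M^3$. Its proof treats $c_{\bar g}$ as bounded, whereas in general $c_{\bar g}=O(1/|\lambda|)$. The results of \cite{HST} quoted in the introduction are not affected, and we do not use the criterion.
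\end{remark}

\section{Behavior of the connection form at lightlike points}\label{sec:conn}

We return to the setting of Section \ref{sec:frame}. The null loops are the closed integral curves of the line field $\R e_2$ which lie in $\partial LD$. The frame $(e_1,e_2)$ is single-valued near each of them.

\subsection{Null loops}

\begin{lemma}\label{lem:loop}
Along a null loop $\gamma$, we have $d\lambda=0$, and $f\circ\gamma$ is a lightlike geodesic. If $\gamma$ has no planar point, then $\kappa_\gamma=q/a^2$ is a non-zero constant, and
\begin{equation}\label{eq:dbeta}
 d\beta(e_1,e_2)=(1+\kappa_\gamma)a^2-e_2a\qquad\text{along }\gamma .
\end{equation}
In this case, $\lambda$ has the sign of $\kappa_\gamma$ at all points near $\gamma$ and not on $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:structure} and continuity, $d\lambda\wedge\beta=0$ on $\partial LD$. Since $e_2\lambda=0$ along $\gamma$, \eqref{eq:beta} gives $(e_1\lambda)^2=0$. Thus $d\lambda=0$ and $\beta(e_2)=0$ along $\gamma$. So $\nabla_{e_2}e_2$ is orthogonal to $e_1$ and $e_2$, and is therefore proportional to $e_2$. Moreover, \eqref{eq:beta} yields
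\[
 d\beta(e_1,e_2)=e_1\beta(e_2)-e_2\beta(e_1)-\beta([e_1,e_2])=q-e_2a+a^2 .
\]

Now suppose that $\gamma$ has no planar point, so that $a\neq0$. Near $\gamma$, set
\[
 X:=e_2-\frac{\beta(e_2)}{a}\,e_1,\qquad \xi:=-\frac{d\beta(e_1,e_2)}{a}.
\]
Then $\beta(X)=0$, and $X=e_2$ along $\gamma$. Cartan's formula, and \eqref{eq:structure} evaluated on $(e_1,X)$, give
\begin{equation}\label{eq:transport}
 \mathcal L_X\beta=\xi\beta,\qquad X\lambda=2\xi\lambda+O(\lambda^2).
\end{equation}
The second relation holds on $\partial LD$ by continuity, and trivially in the interior of $LD$.

Transport $e_1(\gamma(0))$ along $\gamma$ by the linearized flow of $X$, and let $j(t)$ be the $e_1$-component of the result. By \eqref{eq:transport},
\[
 (aj)'=\xi\,aj,\qquad (qj^2)'=2\xi\,qj^2 .
\]
Hence $q/a^2$ is constant, and \eqref{eq:dbeta} follows.

Suppose that $\kappa_\gamma=0$. Then $\int_\gamma\xi\,dt=-\int_\gamma a\,dt\neq0$ by \eqref{eq:dbeta}. So the return map of $X$ has multiplier $k=\exp\int_\gamma\xi\,dt\neq1$. Reversing the frame if necessary, we may assume $k<1$. Since $\gamma\subset\partial LD$, there is an orbit near $\gamma$ on which $\lambda\ne0$. Let $y_n\to0$ be its successive returns to a transversal with coordinate $y$. Then $y_{n+1}/y_n\to k$, and $\lambda(y_{n+1})/\lambda(y_n)\to k^2$ by \eqref{eq:transport}. This is incompatible with $\lambda=O(|y|^3)$, which holds because $q=0$.

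Thus $\kappa_\gamma\neq0$. The last assertion follows from $\lambda=qy^2+O(|y|^3)$, where $y$ is a coordinate vanishing on $\gamma$ with $e_1y=1$ there.
\end{proof}

Along $\gamma$, any other frame as in the introduction has the form $(\pm e_1+se_2,\,re_2)$. Since $d\lambda=0$, this change replaces $a$, $q$, $dt$ by $ra$, $r^2q$, $dt/r$. Hence $\kappa_\gamma$ and $\Theta(\gamma)$ do not depend on the frame.

\subsection{The other lightlike points}

From now on, assume (a) and (b). Let $S$ be the complement in $\partial LD$ of the union of the null loops. It is compact, since each null loop is open in $LD$ by Lemma \ref{lem:loop}. Let $\hat U\to U$ be the double cover on which the frame is single-valued, and let $\hat S$ be the preimage of $S$.

\begin{fact}[Schwartz \cite{Schwartz}]\label{fact:Schwartz}
A minimal set of a $C^2$ flow on a closed connected surface is a fixed point, a periodic orbit, or the whole surface.
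\end{fact}

\begin{lemma}\label{lem:escape}
There are finitely many null loops. Moreover, there is a smooth function $\psi$ on $\hat U$ with $e_2\psi\ge1$ near $\hat S$.
\end{lemma}

\begin{proof}
Embed a compact neighborhood of the preimage of $\partial LD$ in a closed surface, and extend $e_2$ to a smooth vector field there. The set $\hat S$ has empty interior and contains no fixed point or periodic orbit. By Fact \ref{fact:Schwartz}, it contains no non-empty compact invariant set. If there were infinitely many null loops, the accumulation points of their lifts would form such a set. This proves the first assertion.

It also follows that the forward orbit of each $p\in\hat S$ reaches a point $p'\notin\hat S$, and we may take the arc from $p$ to $p'$ to be embedded. We use the standard flow box construction. Take a thin flow box around this arc, with coordinates $(s,t)$ in which $e_2=\partial_t$ and $p=(0,0)$. Choose a function $\psi_p=h_1(s)h_2(t)$ with compact support in the box such that $h_1\ge0$, $h_1(0)>0$, $h_2'(0)>0$, and $h_2$ decreases only on a short interval around $t(p')$. Then $e_2\psi_p\ge0$ on $\hat S$ and $e_2\psi_p(p)>0$. A large multiple of a finite sum of such functions is the required $\psi$.
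\end{proof}

\subsection{Integrability}

The next lemma is known in sharper forms, see \cite{CJS,GG}. We include a short proof.

\begin{lemma}\label{lem:root}
Let $h$ be a smooth function on a surface, let $Q$ be a compact subset, and let $0<\theta<1$. Then $|h|^{-\theta}|dh|$ is integrable on $Q\cap\{h\ne0\}$.
\end{lemma}

\begin{proof}
By Fubini's theorem, it suffices to treat functions on $[0,1]$, with a bound depending only on a $C^{k+1}$-norm. Fix $k$ with $k/(k+1)>\theta$, and divide $[0,1]$ into $n$ equal intervals. On each of them, either $h$ has at most $k$ monotone pieces, or $h'$ has at least $k$ zeros. In the latter case, $|h'|\le Cn^{-k}$ by Rolle's theorem. Hence, for $0<\tau\le1$,
\[
 \int_{\{|h|\le\tau\}}|h'|\le2kn\tau+Cn^{-k}\le C'\tau^{k/(k+1)}
 \qquad\bigl(n=\lceil\tau^{-1/(k+1)}\rceil\bigr).
\]
Multiply by $\tau^{-\theta}$ and sum over $\tau=2^{-i}$.
\end{proof}

\begin{proposition}\label{prop:L1}
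There is a neighborhood $V_0$ of $S$ such that $|\lambda|^{-1/2}\beta$ and $|\lambda|^{-1/2}d\beta$ are integrable on $V_0\setminus LD$.
\end{proposition}

\begin{proof}
We work on $\hat U$. Let $V$ be a relatively compact neighborhood of $\hat S$, disjoint from the lifted null loops, such that $e_2\psi\ge1$ on $\overline V$ and Lemma \ref{lem:split} applies near $\overline V$. All estimates below are on $V\setminus LD$. Set
\[
 \sigma:=\beta-\lambda\delta,\qquad \sigma':=\tfrac12\,d\lambda-\lambda\alpha,\qquad
 A:=\sigma(e_1),\qquad \mu:=|d\lambda|+|\lambda| .
\]
By \eqref{eq:structure}, \eqref{eq:split} and \eqref{eq:beta},
\begin{equation}\label{eq:det}
 \sigma'\wedge\sigma=O(\lambda^2),\qquad \sigma'(e_1)=\sigma(e_2)+O(|\lambda|).
\end{equation}
These relations and \eqref{eq:split} give
\begin{equation}\label{eq:est}
 |\sigma(e_2)|\le C\mu,\qquad |d\sigma|\le C(|A|+\mu),\qquad |d\lambda\wedge\sigma|\le C|\lambda|\,(|A|+\mu).
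\end{equation}
Where $|A|\le\lambda^2$, \eqref{eq:det} gives $\sigma(e_2)^2\le C|\lambda|\,|\sigma(e_2)|+C\lambda^2$. Hence
\begin{equation}\label{eq:nodal}
 |\sigma|\le C|\lambda|\qquad\text{wherever }|A|\le\lambda^2 .
\end{equation}
By Lemma \ref{lem:root}, $|\lambda|^{-1/2}\mu$ is integrable. In view of \eqref{eq:beta} and \eqref{eq:split}, it remains to show that $|\lambda|^{-1/2}|A|$ is integrable near $\hat S$.

Take an odd non-decreasing smooth function $h$ with $h=1$ on $[1,\infty)$. Take also a smooth function $\zeta\ge0$ with compact support in $V$ which equals $1$ near $\hat S$. For $\ep>0$ and $n\ge1$, put
\[
 H:=h(A/\lambda^2),\qquad W:=\frac{\lambda^4}{(\lambda^2+\ep^2)^{9/4}},\qquad
 \Xi:=\zeta\,e^{n\psi}\,W H\,\sigma .
\]
Since $|dH|\le C\lambda^{-2}$, the form $\Xi$, extended by zero on $LD$, is of class $C^1$. It has compact support, so $\int d\Xi=0$. Note that $W\le|\lambda|^{-1/2}$ and $|\lambda\,\partial W/\partial\lambda|\le4W$.

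We estimate the terms of $d\Xi$, with constants $C$ independent of $n$ and $\ep$. First, $HA\ge0$ and $HA\ge|A|-\lambda^2$, so that
\[
 H\,(d\psi\wedge\sigma)(e_1,e_2)=H\,(e_1\psi)\,\sigma(e_2)-(e_2\psi)\,HA\le-|A|+C\mu .
\]
Second, \eqref{eq:est} gives
\[
 |dW\wedge\sigma|+W|d\sigma|\le CW(|A|+\mu).
\]
Third, $dH$ vanishes unless $|A|\le\lambda^2$. There \eqref{eq:nodal} applies, and
\[
 W\,|dH\wedge\sigma|\le C|\lambda|^{1/2}\Bigl(\frac{|dA|}{\lambda^2}+\frac{|d\lambda|}{|\lambda|}\Bigr)
 \le C\Bigl(\frac{|dA|}{|A|^{3/4}}+\frac{|d\lambda|}{|\lambda|^{1/2}}\Bigr).
\]
The first term on the right is omitted on $\{A=0\}$, where $dA=0$ almost everywhere. By Lemma \ref{lem:root}, the right-hand side is integrable. Finally, the support of $d\zeta$ does not meet $\partial LD$, so $W|d\zeta|$ is bounded uniformly in $\ep$.

Consequently,
\[
 (n-C)\int\zeta\,e^{n\psi}\,W|A|\,\vartheta\le C_n ,
\]
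where $C_n$ does not depend on $\ep$. Fix $n>C$ and let $\ep\downarrow0$. Since $W\uparrow|\lambda|^{-1/2}$ off $LD$, the claim follows by monotone convergence.
\end{proof}

\section{The Gauss--Bonnet type formula}\label{sec:GB}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The finiteness was shown in Lemma \ref{lem:escape}. Choose $\ep_0>0$ with $\{\lambda\le\ep_0\}\subset U$. Let $\varphi$ be a smooth function with $\varphi=0$ on $[0,1]$ and $\varphi=1$ on $[2,\infty)$. For $2\ep<\ep_0$, set
\[
 \varphi_\ep:=\varphi(|\lambda|/\ep),\qquad I_\pm(\ep):=\int_{\Sigma_\pm}d\varphi_\ep\wedge\omega .
\]
The form $\varphi_\ep\omega$ has compact support in $\Sigma_-$ when restricted to $\Sigma_-$. By \eqref{eq:domega} and Stokes' theorem,
\begin{equation}\label{eq:minus}
 \int_{\Sigma_-}\varphi_\ep K\,dA=-I_-(\ep).
\end{equation}

Next, take a positive smooth function $\phi$ on $\R$ with $\phi(s)=s$ for $s\ge\ep_0$. Let $\tilde g$ be the Riemannian metric on $\Sigma$ which equals $(\vartheta^1)^2+\phi(\lambda)(\vartheta^2)^2$ on $U$ and $ds^2$ on $\{\lambda>\ep_0\}$. Its connection form $\tilde\omega$ is smooth on $U$, and agrees with $\omega$ where $\lambda>\ep_0$. So $\tilde\omega-\boldsymbol 1_{\Sigma_+}\varphi_\ep\omega$ extends by zero to a smooth form on $\Sigma$. Stokes' theorem and the classical Gauss--Bonnet theorem for $\tilde g$ give
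\begin{equation}\label{eq:plus}
 \int_{\Sigma_+}\varphi_\ep K\,dA=2\pi\chi(\Sigma)+I_+(\ep).
\end{equation}

As $\ep\to0$, the left-hand sides of \eqref{eq:minus} and \eqref{eq:plus} tend to $\int_{\Sigma_\mp}K\,dA$, respectively. It remains to find the limits of $I_\pm(\ep)$. With $k(s):=s\varphi'(s)$, \eqref{eq:structure} gives
\[
 d\varphi_\ep\wedge\omega=2k(|\lambda|/\ep)\,|\lambda|^{-1/2}\,(d\beta+K\lambda\vartheta).
\]
For small $\ep$, this form is supported in the disjoint union of a neighborhood of $S$ and thin annuli around the null loops. The factor $k(|\lambda|/\ep)$ is bounded and tends to $0$ pointwise. So the term containing $K$ contributes nothing in the limit. By Proposition \ref{prop:L1} and dominated convergence, neither does the neighborhood of $S$.

Near a null loop $\gamma=\{y=0\}$, take coordinates $(y,t)$ with $\partial_y=e_1$ and $\partial_t=e_2$ along $\gamma$. Then $\lambda=q(t)y^2+O(|y|^3)$ and $\vartheta=(1+O(|y|))\,dy\wedge dt$. Substitute $y=x\sqrt{\ep/|q|}$, and note that $\int_{\R}2k(x^2)|x|^{-1}dx=2$. By \eqref{eq:dbeta}, the contribution of $\gamma$ tends to
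\[
 2\int_\gamma\frac{d\beta(e_1,e_2)}{\sqrt{|q|}}\,dt
 =\frac{2}{\sqrt{|\kappa_\gamma|}}\int_\gamma\Bigl((1+\kappa_\gamma)|a|-\frac{e_2a}{|a|}\Bigr)dt
 =2\sgn(\kappa_\gamma)\,\Theta(\gamma).
\]
By Lemma \ref{lem:loop}, it enters $I_+$ if $\kappa_\gamma>0$, and $I_-$ if $\kappa_\gamma<0$. This proves both formulas.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Since $c_{\bar g}$ is constant, (a) holds. By the first assertion of Lemma \ref{lem:loop}, there are no null loops. So (b) holds, and the sums in Theorem \ref{thm:B} are empty.
\end{proof}

\subsection{Surfaces which violate the classical formula}

\begin{example}\label{ex:static}
Let $S^1:=\R/2\pi\Z$. Choose a smooth function $\tau$ on $S^1$ such that $G:=1-(\tau')^2$ has exactly two zeros $v_0,v_1$, is positive on the arc $(v_0,v_1)$, and is negative on the complementary arc. Arrange that $|G|=\exp(-1/(v-v_i)^2)$ near $v_i$. On $[v_0,v_1]$, put
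\[
 s(v):=\int_{v_0}^v\sqrt G\,dv,\qquad \ell:=s(v_1),\qquad \varrho:=1+s(\ell-s),
\]
and put $\varrho:=1$ elsewhere. Then $\varrho$ is smooth on $S^1$.

Give $S^1\times S^1\times\R$ the metric $\varrho(v)^2du^2+dv^2-dt^2$, which has no closed causal curves. The graph $t=\tau(v)$ is a mixed type torus with $ds^2=\varrho^2du^2+G\,dv^2$. Its lightlike set consists of two spacelike circles, across both of which the type changes. We have $K=2/\varrho$ on $\Sigma_+$ and $K=0$ on $\Sigma_-$. So $K$ is bounded, but
\[
 \int_\Sigma K\,dA=4\pi\ell\neq0=2\pi\chi(\Sigma).
\]
Thus (a) cannot be dropped from Theorem \ref{thm:B}, and constant curvature cannot be dropped from Corollary \ref{cor:C}.
\end{example}

\begin{example}\label{ex:misner}
Let $M^3$ be the product of a circle and Misner's flat space-time (cf.\ \cite[Section 5.8]{HE}), that is,
\[
 \bar g=dy^2-du\,dT+T\,du^2\qquad(y\in\R/\pi\Z,\ u\in\R/\ell\Z,\ T\in\R).
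\]
For $T=r^2>0$ and $\tilde u:=u-\log r$, this is $dy^2-dr^2+r^2d\tilde u^2$.

Fix $0<m<1$, and consider the torus $T=m^2\sin^2y$. It is spacelike except along the null loop $\gamma=\{y=0\}$. For $0<y<\pi$ we have $r=m\sin y$ and $ds^2=r^2d\tilde u^2+(1-(r')^2)\,dy^2$. Hence
\[
 K=\frac1{(1-m^2\cos^2y)^2},\qquad \int_\Sigma K\,dA=\frac{2m\ell}{\sqrt{1-m^2}}\neq0 .
\]
Along $\gamma$, with $e_2=\partial_u$, one finds $|a|=m^2$ and $\kappa_\gamma=(1-m^2)/m^2$. So the integral equals $2\Theta(\gamma)$, in agreement with Theorem \ref{thm:B}. Thus closed lightlike geodesics must be excluded in Corollary \ref{cor:C}.

This torus has no timelike points. To get one of mixed type, replace $r^2d\tilde u^2$ by $\varrho(r)^2d\tilde u^2$, where $\varrho>0$ equals $r$ for $r\le1$ and is constant for $r\ge2$. Take a longer period for $y$, and a profile $r(y)$ which equals $m|y|$ near $0$ and is smooth and positive elsewhere. Require that $|r'|<1$ wherever $r\le3$, and that $|r'|>1$ somewhere. Then $K$ is bounded, $M^3$ is flat near $f(LD)$, and $\int_\Sigma K\,dA$ has the same non-zero value as before.
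\end{example}

\end{document}
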